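# Nonlinear $q$-difference equations and solutions of algebraic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study differential relations for series solutions of rational $q$-difference systems of arbitrary size and degree. If $q$ is not an algebraic integer, we prove that these solutions are linearly disjoint over $\mathbb C(x)$ from the Noetherian functions, that is, from the solutions of polynomial initial value problems. The statement fails for every non-zero algebraic integer $q$. For every algebraic $q$ that is neither zero nor a root of unity, we also prove that a non-rational solution of a non-resonant equation satisfies no algebraic differential equation with rational exponents at the origin. We apply these results to equations of Hénon type.

## 1. Introduction

Consider a system of $q$-difference equations
$$Y(qx)=R(x,Y(x)),\tag{1.1}$$
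where $q\in\mathbb C^\times$, the $n$ components of $R$ are rational functions, and $Y\in\mathbb C((x))^n$. We ask which differential equations the components of $Y$ can satisfy. We are mainly interested in algebraic $q$.

For linear systems, this question motivates the Galois theory of Hardouin and Singer [HS] and the algorithm of Arreche and Zhang [AZ] for equations of order two. Suppose $q$ is not a root of unity. Adamczewski, Dreyfus and Hardouin [ADH] proved that a series solution of a linear $q$-difference equation is either rational or differentially transcendental. They built on the treatment of linear differential equations by Ramis [Ra] and by Schäfke and Singer [ScS]. There are related results for Riccati equations [Ni] and for linear equations with elliptic coefficients [SHR].

The nonlinear systems (1.1) are the *multiplication theorems* of Poincaré [Po]. The conclusion of [ADH] cannot hold for all of them, since $e^{2x}=(e^x)^2$. When $n=1$, $|q|>1$ and $R$ is independent of $x$, Ritt [Ri] showed that the exceptions come from exponential and elliptic functions. His method inverts $Y$ to obtain a linear equation, and this is not available for systems.

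Our first result holds for every $n$ and every $R$. Let $\mathcal N$ be the field generated by the coordinates of the power series solutions of all polynomial systems $Z'=F(Z)$. It contains every solution of an algebraic differential equation, of any order, with nonsingular initial conditions at $0$. Theorem 6.1 says the following.

> *The number $q$ is not an algebraic integer if and only if, for every system (1.1), the field generated by $x$, $Y$ and the derivatives of $Y$ is linearly disjoint from $\mathcal N$ over $\mathbb C(x)$.*

Thus the integrality of complex multiplications, familiar for abelian functions, holds for every transcendental function in $\mathcal N$. If the system is reversible, then $q$ must be a unit (Corollary 6.2).

Our second result, Theorem 7.4, also covers integers such as $q=2$, and it allows differential equations that are singular at $0$. It says that a solution of a non-resonant equation over $\bar{\mathbb Q}$ is rational as soon as it satisfies an algebraic differential equation with rational exponents.

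These results stop short of differential transcendence. The first does not cover general singular initial conditions, and the second does not cover irrational exponents.

To prove Theorem 6.1 we choose a $p$-adic absolute value with $|q|>1$. The difference equation then continues the given solution of the differential equation, and also its neighbors, to large discs. This forces certain Wronskians to be small near a Zariski-dense set, to an extent that their degrees do not allow. Several ideas are adapted from the theory of foliations: Bost's use of jets along leaves [Bo], McQuillan's tautological inequality [Mc], Brunella's variation of the leafwise metric [Br], and Siu's theorem on Lelong numbers [Siu]. We prove the $p$-adic estimates that we need. We also use the reduction of singularities of vector fields in arbitrary dimension, which we take from the recent preprint [GHX]. Theorem 7.4 is independent of that preprint.

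The paper is organized as follows. In §2 we collect definitions and known results. In §3 we continue the neighboring solutions, and in §4 we bound their speed. In §5 we bound polynomials from below on small balls. These estimates are combined in §6. We treat non-resonant equations in §7 and give examples in §8.

## 2. Preliminaries on Noetherian series and vector fields

Let $C$ be a field isomorphic to $\mathbb C$. On $C((x))$ we write $\sigma f(x)=f(qx)$ and $D=d/dx$, so that $D\sigma=q\sigma D$.

**Definition 2.1.** A series in $C[[x]]$ is *Noetherian* if it belongs to a finitely generated $C$-subalgebra of $C[[x]]$ that is stable under $D$. The Noetherian series form a ring, and $\mathcal N$ denotes its field of fractions.

The field $\mathcal N$ contains $x$ and is stable under $D$ and $\sigma^{\pm1}$. If $f\in C[[x]]$ satisfies $P(x,f,\dots,f^{(s)})=0$, and the separant of $P$ does not vanish at the initial values of $f$, then $f$ is Noetherian. Indeed, one adjoins the inverse of the separant to $C[x,f,\dots,f^{(s)}]$.

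**Definition 2.2.** A derivation $\theta$ of a smooth $C$-algebra is *elementary* if its linear part at each of its zeros is not nilpotent.

Guo, Hou and Xie show that a foliation by curves on a complex projective variety has a proper birational model, covered by finite quotient charts, in which the local generators are elementary [GHX, Thm. 3.5 and App. C]. They also cite other recent work on this reduction. In dimension three it is due to McQuillan and Panazzolo [MP]. We use only the following form, obtained by lifting the center of a valuation to a chart.

**Theorem 2.3.** (Cf. [GHX].) *Let $K/C$ be a finitely generated field extension, $D$ a non-zero $C$-derivation of $K$, and $O\supset C$ a valuation ring of the algebraic closure $\bar K$. Then there exist a finite extension $K'\subset\bar K$ of $K$, a smooth finitely generated $C$-algebra $A\subset O$ with fraction field $K'$, and $u\in K'^\times$, such that $\theta=u^{-1}D$ is an elementary derivation of $A$.*

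The next lemma is standard for monotone valued differential fields; see [AvdDvdH, Ch. 6].

**Lemma 2.4.** *Let $O$ be a valuation ring of residue characteristic zero, and let $\partial$ be a derivation of its fraction field with $\partial a\in aO$ for every $a$. Then the same property holds in every algebraic extension of this valued field.*

*Proof.* The strict henselization of $O$ is a union of local étale $O$-algebras, so it is stable under $\partial$. It has the same value group as $O$, so the property holds in its fraction field. Any finite extension of that field has a basis of radicals whose values are distinct modulo the old value group. The property holds for each radical, and hence for their linear combinations. ∎

**Lemma 2.5.** *Suppose $q$ is not a root of unity. If $K\subset C((x))$ is finite over $C(x)$ and $\sigma K\subseteq K$, then $K=C(x)$.*

*Proof.* Comparing degrees gives $\sigma K=K$. The branch locus of $K/C(x)$ is therefore a finite set stable under multiplication by $q$, so it lies in $\{0,\infty\}$. Hence $K=C(x^{1/e})$, and $K\subset C((x))$ forces $e=1$. ∎

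## 3. Continuation of neighboring solutions

In §§3–5 we take $C=\mathbb C_p$, and all radii belong to $|C^\times|$. Suppose that $|q|>1$. Let $K\subset\mathcal N$ be a finitely generated extension of $C(x)$, of transcendence degree $m\ge1$ over $C(x)$, with $DK\subseteq K$ and $\sigma K\subseteq K$.

Let $t=(t_1,\dots,t_m)$, and let $\mathcal R$ be the localization of $C[[x,t]]$ at the prime ideal $(t)$. We write $\mathcal T(r,\eta)$ for the ring of series that converge on the polydisc $|x|\le r$, $|t|\le\eta$.

**Proposition 3.1.** *There exist a $C(x)$-embedding $\iota:K\to\mathcal R$ and radii $r,\eta,c$, with $c<1$, such that:*

1. *$\iota(Dg)=\partial_x\iota(g)$ and $\iota(g)|_{t=0}=g$ for every $g\in K$;*
2. *for every transcendence basis $y$ of $K/C(x)$, the determinant $\det(\partial\iota(y_i)/\partial t_l)$ does not vanish identically on $t=0$;*
3. *for every $j\ge0$, each $\iota(g)$ is a quotient $G/H$ of elements of $\mathcal T_j:=\mathcal T(r|q|^j,\eta c^j)$ with $H(x,0)\neq0$.*

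*Proof.* Choose a $D$-stable algebra $B=C[Z_1,\dots,Z_s]\subset C[[x]]$ that contains $x$ and whose fraction field contains $K$. Lift $D$ to a polynomial vector field on $\mathbb A^s$ tangent to $\operatorname{Spec}B$. Its flow is
$$\Phi(\tau,z)=\sum_{k\ge0}(D^kZ)(z)\frac{\tau^k}{k!}.$$
Since $|k!|\ge|p|^{k/(p-1)}$, there is an $r$ such that the flow converges for $|\tau|\le r$ on the unit ball around $Z(0)$ and preserves that ball. We have $\Phi(x,Z(0))=Z(x)$. The points $Z(x_0)$ with $|x_0|\le r$ are Zariski dense in $\operatorname{Spec}B$, because a non-zero element of $B$ has only finitely many zeros in this disc.

Fix a transcendence basis $y$. Choose $x_0$ so that $\operatorname{Spec}B$ is smooth at $Z(x_0)$ and $(x,y)$ is a submersion there. For small $\eta$ there is an analytic family of points $z(t)\in\operatorname{Spec}B$, for $|t|\le\eta$, with
$$z(0)=Z(x_0),\qquad x(z(t))=x_0,\qquad y(z(t))=y(x_0)+t.$$
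For $b\in B$ put $\iota(b)=b(\Phi(x-x_0,z(t)))$. This series restricts to $b$ on $t=0$, so $\iota$ extends to $K$. We obtain (1), and (3) for $j=0$. We also obtain (2) for the chosen $y$, and then for every $y$ by the chain rule.

Now define $\alpha(g)(x,t)=\iota(\sigma g)(x/q,t)$. This is a second $C(x)$-embedding. It satisfies (1) because $D\sigma=q\sigma D$, and it satisfies (2) because $\sigma y$ is again a transcendence basis.

Let $V$ be an affine model of $K$ that is étale over $\operatorname{Spec}C[x,y]$ and on which $D$ is regular. We regard $\iota$ and $\alpha$ as meromorphic maps to $V$. For all but finitely many $x_1$ with $|x_1|\le r$, both are local analytic isomorphisms at $(x_1,0)$, with the same value there. Both preserve $x$. For such an $x_1$ there is therefore an analytic germ $\psi$ with $\psi(0)=0$ and $\iota(x_1,t)=\alpha(x_1,\psi(t))$.

Apply this equality to all $D^kg$ with $g\in C[V]$. Taylor's formula and the identity theorem give
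$$\iota(g)(x,t)=\iota(\sigma g)\bigl(x/q,\psi(t)\bigr)\qquad\text{for every } g\in K.\tag{3.1}$$
Shrink $\eta$ and choose $c<1$ so that $\psi$ converges and satisfies $|\psi(t)|\le|t|/c$ on $|t|\le\eta$. Then (3) follows from (3.1) by induction on $j$. ∎

## 4. The speed of the flow at large radii

We keep the notation of §3. Let $E_j$ be the fraction field of $\mathcal T_j$, with its Gauss norm $|\cdot|_j$. Extend this absolute value to an algebraic closure $\bar E_j$, and extend $\iota$ to an embedding $\bar K\to\bar E_j$. This defines absolute values $|\cdot|_j$ on $\bar K$.

**Proposition 4.1.** *There exist $K'$, $A$, $u$ and $\theta=u^{-1}D$ as in Theorem 2.3, and an infinite set $\mathcal J\subset\mathbb N$, such that $|q|^j|u|_j$ is bounded on $\mathcal J$, and $|a|_j$ is bounded on $\mathcal J$ for each $a\in A$.*

*Proof.* Fix a non-principal ultrafilter on $\mathbb N$. Let $E$ be the algebraic closure of the ultraproduct of the $E_j$, taken inside the ultraproduct of the $\bar E_j$. It contains $\bar K$. The elements represented by bounded sequences form a valuation ring $O\supset C$ of $E$, with maximal ideal $\mathfrak m$.

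Choose $\varpi\in C$ with $|\varpi|=c$. The sequences
$$\partial_0=(q^j\partial_x)_j,\qquad\partial_l=(\varpi^j\partial_{t_l})_j\quad(1\le l\le m)$$
define commuting derivations, which extend uniquely to $E$. Cauchy's inequalities and Lemma 2.4 give
$$\partial_\nu a\in aO\qquad\text{for all }a\in E\text{ and }0\le\nu\le m.\tag{4.1}$$
On $\bar K$ we have $\partial_0=\mathbf qD$, where $\mathbf q=(q^j)_j$.

Apply Theorem 2.3 to $O\cap\bar K$. Since $A\subset O$ is finitely generated, it remains to prove that $\mathbf qu\in O$. Suppose instead that $\epsilon=(\mathbf qu)^{-1}\in\mathfrak m$. Then $\theta$ extends to $E$ as $\epsilon\partial_0$, and $\theta a\in a\mathfrak m$ for every $a\in E$. In particular, $\theta$ vanishes along the subvariety defined by $\mathfrak p=A\cap\mathfrak m$.

Choose étale coordinates $\zeta_0,\dots,\zeta_m\in A$ at $\mathfrak p$, and put
$$\Theta=\bigl(\partial(\theta\zeta_i)/\partial\zeta_l\bigr)_{i,l},\qquad J=(\partial_\nu\zeta_i)_{i,\nu}.$$
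The entries of $\Theta$ lie in $A_{\mathfrak p}\subset O$. The matrix $J$ is invertible over $E$ by Proposition 3.1(2). Applying $\partial_\nu$ to $\theta\zeta_i=\epsilon\partial_0\zeta_i$ gives
$$\Theta J=\theta(J)+JN,$$
where the first row of $N$ is $(\partial_\nu\epsilon)_\nu$ and the other rows are zero. By (4.1), $N$ has entries in $\mathfrak m$.

Since $O$ is a valuation ring, we can write $J=U\Lambda W$ with $U,W\in\mathrm{GL}_{m+1}(O)$ and $\Lambda$ diagonal. Then
$$\Theta-\theta(U)U^{-1}=(U\Lambda)\Bigl[\theta(\Lambda)\Lambda^{-1}+\theta(W)W^{-1}+WNW^{-1}\Bigr](U\Lambda)^{-1}.$$
Both $\theta(U)U^{-1}$ and the matrix in brackets have entries in $\mathfrak m$. Comparing characteristic polynomials shows that $\Theta$ is nilpotent modulo $\mathfrak m$. So $\theta$ has nilpotent linear part at a general point of the subvariety defined by $\mathfrak p$. This is impossible, because $\theta$ is elementary. ∎

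## 5. Polynomials on small balls

Let $X=\operatorname{Spec}A$ be a smooth irreducible affine variety of dimension $n\ge1$ over $C$, with function field $K'$. Fix generators of $A$. We say that $e\in A$ has *degree at most $k$* if it is a polynomial of degree at most $k$ in these generators. Fix also a finite map $z=(z_1,\dots,z_n):X\to\mathbb A^n$.

For a radius $\kappa$, let $\|e\|_\kappa$ be the maximum of $|e|$ over the finitely many extensions to $K'$ of the Gauss norm of radius $\kappa$ on $C(z)$. The characteristic polynomial of $e\in A$ has coefficients in $C[z]$. Hence
$$|e|_w\le\|e\|_\kappa\tag{5.1}$$
for every absolute value $w$ on $K'$ that extends the one on $C$ and satisfies $|z_i|_w\le\kappa$ for all $i$.

If $z$ is étale at $P\in X(C)$ and $\rho$ is small, we write $|e|_{P,\rho}$ for the Gauss norm of radius $\rho$ of the expansion of $e$ in $z-z(P)$. It is multiplicative, and it equals the supremum of $|e|$ on the ball of radius $\rho$ around $P$. We begin with an inequality of Izumi type.

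**Lemma 5.1.** *Given $\kappa$, $P$ and a small $\rho_0$, there is a constant $B_0\geq1$ such that $\|e\|_\kappa\le B_0^k|e|_{P,\rho_0}$ for every $e$ of degree at most $k$.*

*Proof.* By (5.1) we may enlarge $\kappa$, and so we may assume that $z(P)=0$. Put $F=C(z_2/z_1,\dots,z_n/z_1)$. Expansion at $P$ embeds $K'$ in $F((z_1))$. Thus $K'$ is the function field of a geometrically connected smooth projective curve over $F$.

The absolute values in the statement all induce the same Gauss norm on $F$. After base change to the completed algebraic closure of $F$, they lift to points of type 2 on the Berkovich curve. Any two such points are joined by a path of finite length.

By the slope formula [BPR, Thm. 5.15], $\log|e|$ is piecewise affine along this path, with slopes bounded by the number of poles of $e$ on the curve. That number is $O(k)$. ∎

**Proposition 5.2.** *Let $\mathcal P\subset X(C)$ be a Zariski-dense set of points at which $z$ is étale. Given $\kappa$ and $\varepsilon>0$, there exist $P_1,\dots,P_N\in\mathcal P$ and constants $\rho_0,B_0>0$ such that*
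$$\max_i|e|_{P_i,\rho}\ \ge\ B_0^{-k}\rho^{\varepsilon k}\|e\|_\kappa$$
*for every $\rho\le\rho_0$ and every $e\in A$ of degree at most $k$.*

*Proof.* The *Weierstrass degree* of a non-zero analytic function on a closed ball is the total degree of its reduction, after the ball and the function have both been scaled to size one. It is additive under products. We will show that $e\neq0$ has Weierstrass degree at most $\varepsilon k$ on one of finitely many fixed balls.

The norm $Q=\mathrm N_{K'/C(z)}(e)$ is a polynomial of degree at most $ak$, where $a$ depends only on the generators and on $z$. Moreover $Q/e\in A$. Choose $s$ so large that
$$a(2s+1)^{n-1}\le\varepsilon N,\qquad\text{where }N=\tbinom{s+n}{n}.$$
By density, there are $P_1,\dots,P_N\in\mathcal P$ such that no non-zero polynomial of degree at most $s$ vanishes at all the points $b_i=z(P_i)$. Let $L_i$ be the Lagrange polynomials of degree at most $s$ for these points, and set
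$$\Pi(z)=\sum_{i=1}^NL_i(z)^2\,(z-b_i).$$
Then $\Pi(b_i)=0$ and $d\Pi(b_i)$ is the identity. Choose $\rho_0\le1$ so small that the balls of radius $\rho_0$ around the $b_i$ are disjoint and lift to balls around the $P_i$. We also require that $\Pi$ map each of them isomorphically onto the ball around $0$, inducing the identity on reductions.

Let $w_i$ be the Weierstrass degree of $Q$ on the $i$-th ball. Take a line through $0$ whose direction has general reduction. On the preimage of this line in the $i$-th ball, $Q$ has exactly $w_i$ zeros, counted with multiplicity. These zeros are isolated solutions of $Q=0$ together with $n-1$ equations of degree at most $2s+1$. Bézout's theorem gives
$$\sum_iw_i\le ak(2s+1)^{n-1}\le\varepsilon kN.$$

Hence $w_i\le\varepsilon k$ for some $i$. Since $e$ divides $Q$, its Weierstrass degree on the ball around $P_i$ is also at most $\varepsilon k$. Therefore $|e|_{P_i,\rho}\ge\rho^{\varepsilon k}|e|_{P_i,\rho_0}$, and Lemma 5.1 concludes the proof. ∎

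## 6. Non-integral multipliers

For a tuple $Y$ of Laurent series, let $\mathbb C(x)\langle Y\rangle$ denote the field generated by $x$, $Y$ and all the derivatives of $Y$.

**Theorem 6.1.** *For $q\in\mathbb C^\times$, the following are equivalent.*

1. *The number $q$ is not an algebraic integer.*
2. *The only finitely generated extension $K_0\subset\mathcal N$ of $\mathbb C(x)$ with $\sigma K_0\subseteq K_0$ is $\mathbb C(x)$.*
3. *For every solution $Y$ of every system (1.1), the fields $\mathbb C(x)\langle Y\rangle$ and $\mathcal N$ are linearly disjoint over $\mathbb C(x)$.*

*In particular, if $q$ is not an algebraic integer, then every component of $Y$ that lies in $\mathcal N$ is a rational function.*

*Proof.* (1)⇒(2). There exist a prime $p$ and a field isomorphism $\mathbb C\simeq\mathbb C_p$ under which $|q|>1$. Statement (2) is purely algebraic, so we may work over $C=\mathbb C_p$.

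Let $K$ be the differential field generated by $K_0$. It is stable under $\sigma$. It lies in the fraction field of a finitely generated $D$-stable algebra, so it is finitely generated. By Lemma 2.5, it suffices to show that $K$ is algebraic over $C(x)$. Suppose that $g\in K$ is transcendental over $C(x)$.

Take $\iota$, $V$ and $c$ from §3, and take $A$, $u$, $\theta$ and $\mathcal J$ from Proposition 4.1. Fix a finite map $z$ on $X=\operatorname{Spec}A$ as in §5. Choose $\kappa$ such that
$$|z_i|_j\le\kappa\quad\text{and}\quad|u|_j\le\kappa|q|^{-j}\qquad\text{for }j\in\mathcal J.\tag{6.1}$$

*The Wronskians.* For $d\ge2$ put $M=d^2$ and $k=M(M-1)/2$. Let $W_d$ be the Wronskian, with respect to $D$, of the $M$ monomials $x^ig^l$ with $0\le i,l<d$. These are linearly independent Laurent series, so $W_d\ne0$.

Choose $0\ne h\in A$ with $hx,hg\in A$. Let $e_d\in A$ be the Wronskian of the elements $h^{2d}x^ig^l$ with respect to $\theta$. The transformation rules for Wronskians give
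$$W_d=u^k\,h^{-2dM}\,e_d.\tag{6.2}$$
Each application of $\theta$ raises degrees by a bounded amount. So $e_d$ has degree at most $bk$, for an integer $b$ independent of $d$. Note also that $dM=o(k)$.

*The balls.* Let $\mathcal P$ be the set of points $P\in X(C)$ with the following properties:

- the maps $z$ and $X\dashrightarrow V$ are defined and étale at $P$;
- the functions $u$ and $h$ are regular and non-zero at $P$;
- the image of $P$ in $V$ is $\iota(x_1,0)$, where $|x_1|\le r$ and $\iota$ is a local isomorphism at $(x_1,0)$.

The points $\iota(x_1,0)$ are Zariski dense in $V$, and $X\dashrightarrow V$ is dominant and generically finite. Hence $\mathcal P$ is Zariski dense in $X$.

Choose $\varepsilon>0$ so small that
$$c^{\varepsilon b}>|q|^{-1},\tag{6.3}$$
and take $P_1,\dots,P_N$, $\rho_0$ and $B_0$ from Proposition 5.2. Near each $P_i$, the variables $(x,t)$ are analytic functions of $z$. We can therefore choose $\rho_*\le\rho_0$ such that, for all $i$ and $j$, the ball of radius $\rho(j)=\rho_*c^j$ around $P_i$ corresponds to an open subset of the polydisc $|x|\le r$, $|t|\le\eta c^j$. We may assume that $u$ and $h$ are analytic and invertible on these balls.

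*The comparison.* Fix $j\in\mathcal J$, and write $\iota(g)=G/H$ with $G,H\in\mathcal T_j$. The function $H^{dM}\iota(W_d)$ is the Wronskian of the functions $x^iG^lH^{d-l}$, so it belongs to $\mathcal T_j$. By the maximum principle,
$$|W_d|_{P_i,\rho(j)}\le|W_d|_j\left(\frac{|H|_j}{|H|_{P_i,\rho(j)}}\right)^{dM}.$$
Let $d\to\infty$ with $j$ fixed. By (5.1), (6.1) and (6.2),
$$\max_i|W_d|_{P_i,\rho(j)}\le\bigl(\kappa|q|^{-j}\bigr)^k\,\|e_d\|_\kappa\,\exp(o(k)).$$
On the other hand, put $u_0=\min_i|u(P_i)|>0$. By (6.2) and Proposition 5.2,
$$\max_i|W_d|_{P_i,\rho(j)}\ge\bigl(u_0B_0^{-b}\rho(j)^{\varepsilon b}\bigr)^k\,\|e_d\|_\kappa\,\exp(o(k)).$$
Cancel $\|e_d\|_\kappa\ne0$, take $k$-th roots, and pass to the limit. We obtain
$$u_0B_0^{-b}\rho_*^{\varepsilon b}\,c^{\varepsilon bj}\le\kappa|q|^{-j}\qquad\text{for every }j\in\mathcal J.$$
None of the constants depends on $j$, so this contradicts (6.3).

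(2)⇒(3). Each tuple $(Y,Y',\dots,Y^{(s)})$ again solves a system of the form (1.1), so it suffices to treat $\mathbb C(x,Y)$. Let $K_0$ be the field of definition, over $\mathbb C(x)$, of the ideal of polynomial relations of $Y$ over $\mathcal N$. It is finitely generated. It is also the smallest field between $\mathbb C(x)$ and $\mathcal N$ such that $K_0(Y)$ and $\mathcal N$ are linearly disjoint over $K_0$.

The corresponding field for $\sigma Y$ is $\sigma K_0$. Since $K_0(\sigma Y)\subseteq K_0(Y)$, minimality gives $\sigma K_0\subseteq K_0$. Hence $K_0=\mathbb C(x)$.

(3)⇒(1). Suppose that $q^n=\sum_{i<n}a_iq^i$ with $a_i\in\mathbb Z$. The series $Y_i=\exp(q^ix)$, for $0\le i<n$, are Noetherian and not rational. They satisfy
$$\sigma Y_i=Y_{i+1}\quad(i<n-1),\qquad\sigma Y_{n-1}=\prod_{i<n}Y_i^{a_i},\tag{6.4}$$
so (3) fails. ∎

We call (1.1) *reversible* along $Y$ if $\mathbb C(x,\sigma Y)=\mathbb C(x,Y)$.

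**Corollary 6.2.** *The conclusion of Theorem 6.1(3) holds for all reversible systems if and only if $q$ is not an algebraic unit.*

*Proof.* If $q$ is not a unit, then Theorem 6.1 applies to $q$ or to $q^{-1}$. If $q$ is a unit, we can take $a_0=\pm1$ in (6.4), and that system is reversible. ∎

## 7. Non-resonant equations

In this section $q\in\bar{\mathbb Q}^\times$ is not a root of unity, and $\delta=xD$. Let $f=\sum f_ix^i\in\bar{\mathbb Q}[[x]]$ satisfy
$$f(q^nx)=R\bigl(x,f(x),\dots,f(q^{n-1}x)\bigr),\tag{7.1}$$
where $R\in\bar{\mathbb Q}(x,y_0,\dots,y_{n-1})$ is regular at $o=(0,f_0,\dots,f_0)$. Put
$$\chi(T)=T^n-\sum_{i<n}\frac{\partial R}{\partial y_i}(o)\,T^i.$$

**Definition 7.1.** Equation (7.1) is *non-resonant* at $f$ if no positive power of a root of $\chi$ lies in the multiplicative group generated by the conjugates of $q$.

Suppose that $f$ is differentially algebraic. Let $P(x,f,\delta f,\dots,\delta^sf)=0$ be its irreducible equation of least order over $\bar{\mathbb Q}$, and let
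$$L=\sum_{i\le s}\frac{\partial P}{\partial y_i}(x,f,\dots,\delta^sf)\,\delta^i$$
be the linearization. Write $L=x^\mu I(\delta)+O(x^{\mu+1})$ with $I\neq0$. The roots of the polynomial $I$ are the *exponents* of $f$.

**Remark 7.2.** The operator $L$ is a right factor of the linearization of any other equation for $f$. So the exponents are rational whenever some equation for $f$ has a non-zero linearization with rational indicial roots. This includes linear differential equations with rational exponents.

It also includes all Noetherian series. The construction of $\iota$ in Proposition 3.1, up to properties (1) and (2), does not use $\sigma$. It gives $s$ independent Laurent series solutions $\partial_{t_l}\iota(f)|_{t=0}$ of $L$, so the exponents are integers.

The next lemma uses an argument familiar from consistent linear systems [ScS].

**Lemma 7.3.** *If $f$ satisfies (7.1) and is differentially algebraic, then $L$ is regular singular at $0$.*

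*Proof.* Let $K$ be the differential field generated over $\bar{\mathbb Q}(x)$ by $f,\dots,\sigma^{n-1}f$. It is finitely generated, and it is a finite extension of $\sigma K$. So $\sigma$ acts bijectively on the differential module $\Omega_{K/\bar{\mathbb Q}(x)}\otimes_K\bar{\mathbb Q}((x))$, commuting with $\delta$.

The finite set of exponential parts of this module is therefore stable under $x\mapsto qx$. Since $q$ is not a root of unity, they all vanish, and the module is regular singular. The same holds for the submodule generated by $df$, whose annihilator is generated by $L$. ∎

**Theorem 7.4.** *Suppose that (7.1) is non-resonant at $f$, and that $f$ is differentially algebraic with rational exponents. Then $f\in\bar{\mathbb Q}(x)$.*

*Proof.* We show that the two equations together force the denominators of the $f_i$ to be small. We then conclude with Hankel determinants, in the manner of Borel and Dwork. For related arithmetic criteria, see [Bo, LL].

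*Two recurrences.* Write the exponents as fractions $a/b$ with a common denominator $b>0$. Choose an integer $N>\mu$ that exceeds their absolute values, and write
$$f=\sum_{i\le N}f_ix^i+x^Nh,\qquad h=\sum_{j\ge1}h_jx^j.$$
Clear the denominator in (7.1), and apply Taylor's formula to both equations. This gives polynomials $F_1,F_2$ with
$$I(\delta+N)h=xF_1(x,h,\dots,\delta^sh),\qquad\chi(q^N\sigma)h=xF_2(x,h,\dots,\sigma^nh).\tag{7.2}$$

Let $E$ be a Galois number field containing $q$, the roots of $\chi$, the numbers $f_0,\dots,f_N$, and the coefficients of all these equations. By (7.2), $f\in E[[x]]$. Choose a finite set $S$ of places of $E$, including the archimedean and the ramified ones, outside which all these numbers are integral. We also require that $b$, the leading coefficient of $I$, the conjugates of $q$, and the non-zero roots of $\chi$ be units outside $S$.

For $v\notin S$ put
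$$g_v(j)=\min\bigl(\operatorname{ord}_vI(j+N),\ \operatorname{ord}_v\chi(q^{j+N})\bigr).$$
By (7.2), both $I(j+N)h_j$ and $\chi(q^{j+N})h_j$ are $v$-integral combinations of products $h_{i_1}\cdots h_{i_r}$ with $i_1+\dots+i_r<j$. Induction gives
$$\operatorname{ord}_vh_i\ge-\sum_{j\le i}\lfloor i/j\rfloor g_v(j)\ge-i\sum_{j\le i}\frac{g_v(j)}j.\tag{7.3}$$

*Common prime factors are rare.* Let $\mathcal M$ consist of $1$ and the numbers $\lambda^bq^{-a}$, where $\lambda\ne0$ is a root of $\chi$ and $a/b$ is an exponent. By our hypotheses, $q'^i\notin\mathcal M$ for every conjugate $q'$ of $q$ and every $i\ge1$. Let $a_v$ be the least $i\ge1$ such that some $q'^i$ is congruent modulo $v$ to an element of $\mathcal M$. Let $\ell=\ell_v$ be the residue characteristic of $v$, and let $\mathrm Nv$ be its norm.

We have $g_v(j)=0$ unless $q^{j+N}\equiv\lambda\pmod v$ for some root $\lambda\ne0$. In any case, $g_v(j)$ is at most the number of pairs $(a/b,e)$ with $e\ge1$ and $\ell^e\mid b(j+N)-a$, the exponents being counted with multiplicity.

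Suppose both conditions hold, and write $b(j+N)-a=\ell^ei$. The Frobenius element at $v$ gives $q^{\ell^e}\equiv q'$ for some conjugate $q'$. Therefore
$$q'^i\equiv\lambda^bq^{-a}\pmod v.$$
For fixed $a$, $\lambda$ and $e$, the solutions $i\geq1$ lie in an arithmetic progression whose first term and difference are both at least $a_v$. Also $\ell^ei=O(j)$. Summing over $i$ and $e$, we obtain
$$\sum_{j\le M}\frac{g_v(j)}j\le c_1\frac{\log M}{\ell_va_v}\qquad(M\ge2),\tag{7.4}$$
with $c_1$ independent of $v$ and $M$.

The places with $a_v\le T$ divide the non-zero $S$-integer $\prod_{i\le T}\prod_{q'}\prod_{\omega\in\mathcal M}(q'^i-\omega)$, which has logarithmic height $O(T^2)$. Hence $\sum_{a_v\le T}\log\mathrm Nv=O(T^2)$. Treating $\ell_v\le T^2$ and $\ell_v>T^2$ separately gives
$$\sum_{a_v\le T}\frac{\log\mathrm Nv}{\ell_v}=O(\log2T).$$
Summation over dyadic ranges of $a_v$ now shows that
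$$\sum_{v\notin S}\frac{\log\mathrm Nv}{\ell_va_v}<\infty.\tag{7.5}$$

*Hankel determinants.* The series $f$ has a positive radius of convergence at every place. At finite places, this holds for every differentially algebraic series over a number field, by Sibuya and Sperber [SiS]. At archimedean places, it follows from Lemma 7.3 and Malgrange's theorem [Ma]: a formal solution converges if its separant is non-zero and its linearization is regular singular.

Put $\Delta_M=\det(f_{i+l+1})_{0\le i,l<M}$. The indices in each term of this determinant add up to $M^2$. By Kronecker's theorem, there is a place $v_0$ with $|q|_{v_0}>1$. Normalize the absolute values so that the product formula holds.

Given $\varepsilon>0$, enlarge $S$ until the sum in (7.5) is less than $\varepsilon/c_1$. Use (7.3) and (7.4) outside $S$, and convergence at the places in $S$. This gives
$$\sum_{v\ne v_0}\log|\Delta_M|_v\le\varepsilon M^2\log M+O_\varepsilon(M^2).\tag{7.6}$$

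*The place $v_0$.* Let $Y=(f,\dots,\sigma^{n-1}f)$. Write (7.1) projectively as $(1:\sigma Y)=\Psi(x,1,Y)$. Here $\Psi$ is polynomial in $x$ and homogeneous of degree $d\ge2$ in the remaining variables, and the first coordinate of $\Psi(0,1,Y(0))$ is $1$. Define
$$U_0=(1,Y),\qquad U_{j+1}(qx)=\Psi(x,U_j(x)).$$
Then $U_j=H_j\cdot(1,Y)$ with $H_j(0)=1$. For a fixed small $r$, the vector $U_j$ is $v_0$-adically analytic on $|x|\le r|q|^j$. Its supremum $\Lambda_j$ there satisfies $\log\Lambda_{j+1}\le d\log\Lambda_j+O(j+1)$. Hence $\log\Lambda_j=O(d^j)$.

Consider the matrix of the first $2M$ Taylor coefficients of the $2M$ series $x^iH_j$ and $x^iH_jf$, for $0\le i<M$. Multiplication by $H_j$ is unipotent modulo $x^{2M}$, so this matrix has determinant $\pm\Delta_M$. Cauchy's inequalities give
$$|\Delta_M|\le(2M)!\,\Lambda_j^{2M}\,(r|q|^j)^{-M^2}.$$
Take $j$ with $d^j\le M<d^{j+1}$. Then
$$\log|\Delta_M|_{v_0}\le-c_2M^2\log M+O(M^2)$$
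for a constant $c_2>0$.

Choose $\varepsilon<c_2$ in (7.6). The product formula forces $\Delta_M=0$ for all large $M$, so $f$ is rational by Kronecker's criterion. ∎

**Remark 7.5.** The rationality of the exponents enters only in bounding the common factors of $I(j)$ and $\chi(q^j)$. We do not know how to prove (7.6) when $I$ has irrational roots. Such a bound would show that every non-rational solution of a non-resonant equation is differentially transcendental.

## 8. Examples

In this section we apply our results to some concrete equations. The first two have order two, and the degrees of their iterates grow exponentially.

### 8.1. Example

The equation
$$f(4x)=f(2x)^2+3f(x)+x$$
has a unique solution with $f(0)=0$, namely $f=x+\frac4{13}x^2+\frac{64}{793}x^3+\cdots$.

This series is not rational. The equation rules out a pole of least modulus, and a comparison of degrees rules out a polynomial.

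The equation is reversible, and $2$ is not a unit. By Corollary 6.2, every algebraic relation over $\mathcal N$ among $f(x)$, $f(2x)$ and their derivatives is generated by relations over $\mathbb C(x)$.

Moreover $\chi=T^2-3$, so the equation is non-resonant. By Theorem 7.4, $f$ satisfies no algebraic differential equation with rational exponents.

### 8.2. Example

Let $|q|>1>|\lambda|>0$. The unstable manifold at the origin of the Hénon map
$$(y,z)\mapsto\bigl(z,\ z^2+(q+\lambda)z-q\lambda y\bigr)$$
is parametrized by $(f(x),f(qx))$, where $f=x+\cdots$ satisfies
$$f(q^2x)=f(qx)^2+(q+\lambda)f(qx)-q\lambda f(x).$$
As in §8.1, $f$ is not rational. This equation is resonant, because $\chi(q)=0$. Corollary 6.2 still applies, and shows that $f\notin\mathcal N$ whenever $q$ is not an algebraic unit.

### 8.3. Example

The series $f=e^x$ satisfies $f(2x)=f(x)^2$, with $\chi=T-2$. Thus non-resonance cannot be dropped from Theorem 7.4, and reversibility cannot be dropped from Corollary 6.2.

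The same series satisfies $f(x/2)^2=f(x)$. So in Theorem 6.1 it is essential that $\sigma Y$ be rational, and not merely algebraic, over $\mathbb C(x,Y)$.
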